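\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rema}[lemm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\wsp}{W^{s,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of density in $\wsp(\Om\,;N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brezis and Mironescu proved that, on a smooth bounded domain $\Om$ of dimension
$n\ge2$, smooth maps are dense in $\wsp(\Om\,;\Sp^1)$ exactly when
$sp\notin[1,2)$. We give a short proof, which is the same for all $0<s<\infty$
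and $1\le p<\infty$. It rests on one formula: mollify the map, and add back the
remainder after composing it with a collapse onto the $[sp]$-skeleton of a fine
grid. The formula works for any compact connected target $N$. It also gives, for
every $s$, the density of maps with a small singular set and the criterion
$\pi_{[sp]}(N)=0$ for density on a ball.
\end{abstract}

\section{Introduction}

Throughout, $\Om\subset\R^n$ is a smooth bounded domain, $0<s<\infty$ and
$1\le p<\infty$. For $N\subset\R^m$, the set $\wsp(\Om\,;N)$ consists of those
maps in $\wsp(\Om\,;\R^m)$ whose values lie in $N$ a.e. We use the norm
$\|f\|_p+|f|_{s,p}$, where $|f|_{s,p}=\|D^sf\|_p$ if $s$ is an integer, and
otherwise
\[
|f|_{s,p}^p=\iint\frac{|D^{[s]}f(x)-D^{[s]}f(y)|^p}{|x-y|^{n+(s-[s])p}}\,dx\,dy .
\]
Our purpose is to give a short proof of the following result of Brezis and
Mironescu \cite[Theorem 1]{BM}.

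\begin{theo}\label{circle}
If $n\ge2$ and $1\le sp<2$, then $C^\infty(\overline\Om\,;\Sp^1)$ is not dense in
$\wsp(\Om\,;\Sp^1)$. In all other cases it is dense.
\end{theo}

The proof in \cite{BM} goes by cases. When $sp<1$, or $s\ge1$ and $sp\ge2$, it
relies on the lifting theorems of \cite{BBM,BMtop}. When $s<1$ and $2\le sp<n$,
lifting fails. There the proof combines a long study of piecewise homogeneous
maps with the $W^{1,q}$ density theorem of Bethuel and Zheng \cite{BZ}. A second
proof of this case \cite{BMbook} goes through a factorization theorem for
circle-valued maps. We use none of these results.

Our construction does not depend on the target. From now on, $N\subset\R^m$ is a
smooth compact connected manifold without boundary. When $sp<n$, we denote by
$\mathscr R_{s,p}$ the class of maps in $\wsp(\Om\,;N)$ that are smooth on
$\overline\Om$ away from finitely many planes of dimension $n-[sp]-1$.

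\begin{theo}\label{classR}
For $sp<n$, the class $\mathscr R_{s,p}$ is dense in $\wsp(\Om\,;N)$.
\end{theo}

\begin{theo}\label{ball}
For $sp<n$ and $\Om$ a ball, the density of $C^\infty(\overline\Om\,;N)$ in
$\wsp(\Om\,;N)$ is equivalent to $\pi_{[sp]}(N)=0$.
\end{theo}

For $s=1$ these two theorems are due to Bethuel \cite{Be}; see also Hang and Lin
\cite{HL}. For $0<s<1$ they are Theorems 3 and 4 of \cite{BM}, where
$\mathscr R_{s,p}$ is defined with continuity in place of smoothness; Mucci
\cite{Mu} has another approach to this range. Bousquet, Ponce and Van Schaftingen
\cite{BPVS3} treated $s=2,3,\dots$ The remaining values of $s$, left open in
\cite{BM}, were settled by Detaille \cite{D}, whose proof covers all $s>0$. It
sorts the cubes of a grid into good and bad ones and then performs four
constructions: opening, adaptive smoothing, thickening and shrinking. Shorter
arguments, based on retractions in the target, are available when $N$ is
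$[sp]$-connected \cite{Haj,BPVS1,BPVS2}. This assumption excludes the circle as
soon as $sp\ge1$.

\bigskip
\noindent{\bf The idea of the proof.}
Write $u_t$ for a mollification of $u$ at scale $t$. Take $j=[sp]<n$ and a
cubical grid of side $\ve$. Let $\Phi$ send each cube into its own $j$-skeleton,
smoothly outside a set of codimension $j+1$. With $\lambda$ a large constant and
$\delta\ll\ve$, set
\begin{equation}\label{formula}
V=u_{\lambda\ve}+(u_\delta-u_{\lambda\ve})\circ\Phi .
\end{equation}
This map is close to $u$ in $\wsp$. Indeed, since $sp<j+1$, composition with
$\Phi$ is bounded on average over the translates of the grid, and it is applied
only to a small remainder.

It is also uniformly close to $N$. To see this, regroup the terms:
\[
V=u_\delta\circ\Phi+(u_{\lambda\ve}-u_{\lambda\ve}\circ\Phi).
\]
The bracket is $O(1/\lambda)$ everywhere, simply because $u$ is bounded. The
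first term involves only the values of $u_\delta$ on the $j$-skeleton. Since
$j\le sp$, these are close to $N$ for most translates. Hence $V$ can be projected
onto $N$.

Finally, all the singularities of $V$ come from $\Phi$, which takes its values in
a vector space and is easy to smooth. The smoothed $\Phi$ leaves the skeleton, so
we must first replace $u_\delta$ by a map that stays near $N$ on whole cubes.
Topology enters only at this point.

Here is the resulting statement. Given a grid, $K$ will always be the union of
its closed cubes that meet $\overline\Om$, and $K^j$ the union of their
$j$-dimensional faces.

\begin{theo}\label{approx}
Let $j=\min\{[sp],n\}$, $u\in\wsp(\Om\,;N)$ and $\gamma>0$. There are a cubical
grid and a map $v\in\wsp(\Om\,;N)$ with the following properties.
\begin{enumerate}[a)]
\item $\|v-u\|_{\wsp(\Om)}<\gamma$.
\item $v\in\mathscr R_{s,p}$ if $j<n$, and $v\in C^\infty(\overline\Om\,;N)$ if
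$j=n$.
\item If every continuous map $K^j\to N$ extends to a continuous map $K\to N$,
then $v$ is a limit in $\wsp(\Om)$ of maps in $C^\infty(\overline\Om\,;N)$.
\end{enumerate}
\end{theo}

\begin{rema}
Several ingredients are borrowed. Mollifying and projecting is the method of
Schoen and Uhlenbeck \cite{SU}. Pushing onto a well-chosen skeleton goes back to
Federer and Fleming \cite{FF} and, for Sobolev maps, to White \cite{W}. Estimating
$u\circ\Phi$ on average over translations is the strategy of \cite{BM}, where
interpolation is also used for this purpose when $s<1$. Our $\Phi$ is a smooth
substitute for homogeneous extension, as is the thickening map of \cite{BPVS3}.
The extension condition in c) comes from \cite{HL}.

What appears to be new is \eqref{formula}. In \cite{BM} the whole of $u$ is
composed with the collapse, and this cannot work for $s=1$
\cite[Lemma 4.9]{BM}. Composing only the remainder lifts the restriction $s<1$,
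and no cube needs to be treated differently from the others.
\end{rema}

Sections \ref{s2} and \ref{s3} deduce Theorems \ref{circle}--\ref{ball} from
Theorem \ref{approx}, which is proved in Sections \ref{s5} and \ref{s6}. Section
\ref{s4} collects the standard facts on $\wsp$ that we need. Section \ref{s7},
which is not used elsewhere, recovers the theorems of \cite{BM} on piecewise
homogeneous maps.

We fix $\eta>0$ and $\Pi\in C^\infty(\R^m;\R^m)$ such that $\Pi(y)$ is the point
of $N$ nearest to $y$ whenever $\dist(y,N)\le3\eta$.

\tableofcontents

\section{Proof of Theorem \ref{circle} using Theorem \ref{approx}}\label{s2}

\noindent{\bf Density.} In the cases where density is claimed, we have $j=n$,
$j=0$ or $j\ge2$. By Theorem \ref{approx}, it suffices to extend a given
continuous map $w:K^j\to\Sp^1$ to $K$.
\begin{enumerate}[a)]
\item If $j=n$, there is nothing to do.
\item If $j=0$, then $K^0$ is finite. Write $w=e^{\imath\varphi}$ and extend the
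real function $\varphi$.
\item If $2\le j<n$, extend $w$ successively over the faces of dimension
$j+1,\dots,n$. This is possible because $\pi_i(\Sp^1)=0$ for $i\ge2$.
\end{enumerate}

\noindent{\bf Non-density.} This is the case $j=1$, $N=\Sp^1$ of the next lemma.
The lemma and its proof are classical \cite{SU,BZ,E,BN}.

\begin{lemm}\label{obstruction}
If $1\le j=[sp]<n$ and $\pi_j(N)\ne0$, then $C^\infty(\overline\Om\,;N)$ is not
dense in $\wsp(\Om\,;N)$.
\end{lemm}

\begin{proof}
Assume that $0\in\Om$ and write $x=(x',z)\in\R^{j+1}\times\R^{n-j-1}$. Choose
$g\in C^\infty(\Sp^j;N)$ not homotopic to a constant, and let $u(x)=g(x'/|x'|)$.
Since $|D^iu|\le C_i|x'|^{-i}$, Lemma \ref{average} b) below, applied after a
translation by $(\frac12,\dots,\frac12)$, shows that $u\in\wsp(\Om\,;N)$.

Suppose that $v^\nu\in C^\infty(\overline\Om\,;N)$ and $v^\nu\to u$ in $\wsp$. Fix
a small $t_0>0$. The slicing inequality \eqref{slice}, used in local charts,
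gives
\[
\int_{t_0}^{2t_0}\int_{|z|<t_0}\|v^\nu(t\,\cdot,z)-g\|^p_{\wsp(\Sp^j)}\,dz\,dt\to0 .
\]
Thus some slices $g^\nu=v^\nu(t_\nu\,\cdot,z_\nu)$ converge to $g$ in
$\wsp(\Sp^j)$. Each $g^\nu$ extends to a disc, so it is homotopic to a constant.

As $sp\ge j$, the space $\wsp(\Sp^j)$ embeds continuously into BMO (see
\cite{BN}). Let $A_t$ denote averaging over geodesic balls of radius $t$, with
$A_0=\id$. The distance from $A_tg^\nu(y)$ to $N$ is at most the mean oscillation
of $g^\nu$ on the corresponding ball, hence at most
$\|g^\nu-g\|_{\rm BMO}+Ct$. For a fixed small $t_1$ and large $\nu$, the maps
$\Pi(A_tg^\nu)$ and $\Pi(A_tg)$, $0\le t\le t_1$, are therefore homotopies in
$N$. Moreover $A_{t_1}g^\nu\to A_{t_1}g$ uniformly. So $g^\nu$ is homotopic to
$g$ for large $\nu$, a contradiction.
\end{proof}

\section{General target manifolds}\label{s3}

\subsection{Proof of Theorem \ref{classR} using Theorem \ref{approx}}
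This is the content of a) and b).\qed

\subsection{Proof of Theorem \ref{ball} using Theorem \ref{approx}}
Let $j=[sp]$. The condition $\pi_j(N)=0$ is necessary by Lemma
\ref{obstruction}; for $j=0$ it holds by assumption.

Conversely, assume that $\pi_j(N)=0$ and let $w:K^j\to N$ be continuous. Then $w$
extends to $K^{j+1}$. The set $K$ is star-shaped about the center $c$ of the
ball. Indeed, if $x$ lies in a cube of $K$, then each point of $[c,x]$ lies in a
cube that is no farther from $c$, as one checks coordinate by coordinate. Hence
the inclusion $K^j\to K$ is homotopic to a constant. By cellular approximation
\cite[Theorem 4.8]{Hat}, the homotopy can be taken inside $K^{j+1}$. So $w$ is
homotopic to a constant on $K^j$, and it extends to $K$ by the homotopy extension
property \cite[Proposition 0.16]{Hat}. Theorem \ref{approx} now applies.\qed

\begin{rema}
Theorem \ref{approx} also gives density for every $\Om$ and $N$ when $sp\ge n$ or
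$sp<1$. In the second case, a map on the finite set $K^0$ factors through a path
in $N$, and so extends to $K$.
\end{rema}

\section{Three classical facts}\label{s4}

This section concerns functions on the whole space, without constraint. Let
$k=[s]+1$ and
\[
E(t,f)=\inf\big\{\|f^0\|_p+t^k\|f^1\|_{W^{k,p}}\,;\ f=f^0+f^1\big\}.
\]
We use the description of fractional Sobolev spaces by real interpolation
\cite[Section 6.2]{BL}, \cite[Chapter 5, Section 4]{BS}: if $s$ is not an integer
and $1\le p<\infty$, then
\begin{equation}\label{Kfun}
\|f\|_{\wsp}^p\simeq\int_0^\infty E(t,f)^p\,\frac{dt}{t^{1+sp}} .
\end{equation}
The three lemmas below are well known. We include their short proofs in order to
have them for vector-valued maps and for $p=1$.

\begin{lemm}[interpolation]\label{interp}
Let $A$ be a measure space and $M,\Lambda>0$. Suppose that a linear operator $T$
satisfies
\[
\|Tf\|_{L^p(A;W^{i,p})}\le M\Lambda^i\|f\|_{W^{i,p}},\qquad i=0,\dots,k .
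\]
Then the same bound holds for $i=s$, with $CM$ in place of $M$. Likewise, the
bounds $\|w\|_{L^p(A;W^{i,p})}\le M\Lambda^i$, $i=0,\dots,k$, imply
$\|w\|_{L^p(A;\wsp)}\le CM\Lambda^s$.
\end{lemm}

\begin{proof}
We may assume that $s$ is not an integer. By Minkowski's inequality,
$\|E(t,Tf)\|_{L^p(A)}\le ME(\Lambda t,f)$. Also
$\|E(t,w)\|_{L^p(A)}\le M\min\{1,(\Lambda t)^k\}$. Insert these bounds into
\eqref{Kfun}.
\end{proof}

For example, Lemma \ref{interp} and Fubini's theorem give the slicing inequality
\begin{equation}\label{slice}
\int_{\R^{n-j}}\|f(\cdot,y)\|^p_{\wsp(\R^j)}\,dy\le C\|f\|^p_{\wsp(\R^n)} .
\end{equation}

Fix $\rho\in C_c^\infty(\R^n)$ with $\int\rho=1$ and $\int x^\alpha\rho=0$ for
$1\le|\alpha|<k$. [We do not ask that $\rho\ge0$.] Set
$\rho_t=t^{-n}\rho(\cdot/t)$ and $f_t=f*\rho_t$. If $f\in\wsp$, then $f_t\to f$
in $\wsp$ as $t\to0$.

\begin{lemm}[mollification]\label{moll}
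For $0<t\le1$,
\begin{equation}\label{mollE}
\|f-f_t\|_p+t^k\|f_t\|_{W^{k,p}}\le CE(t,f).
\end{equation}
If $f\in\wsp$, the left-hand side is $o(t^s)$ as $t\to0$.
\end{lemm}

\begin{proof}
By Taylor's formula and Young's inequality, the left-hand side is at most
$Ct^i\|f\|_{W^{i,p}}$ for $i=0,\dots,k$. The cases $i=0$ and $i=k$ give
\eqref{mollE}. The bound also holds for $i=s$: if $s$ is not an integer, use
\eqref{mollE}, \eqref{Kfun} and the monotonicity of $E(\cdot,f)$. Since the
left-hand side is $O(t^k)$ on the dense subspace $W^{k,p}$, it is $o(t^s)$ on
$\wsp$.
\end{proof}

\begin{lemm}[composition; compare \cite{P,BMcomp}]\label{comp}
Let $F$ be a smooth map between Euclidean spaces. If $v^\nu\to v$ in
$\wsp_{loc}(\R^n)$ and the $v^\nu$ are locally uniformly bounded, then
$F(v^\nu)\to F(v)$ in $\wsp_{loc}(\R^n)$.
\end{lemm}

\begin{proof}
After a cutoff we may assume that the convergence and the bound are global, and
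that $F(0)=0$. Constants will depend on $F$ and on the uniform bound. For an
integer $i\ge1$, the derivative $D^i(F(v))$ is a sum of terms
$D^lF(v)[D^{i_1}v,\dots,D^{i_l}v]$ with $i_1+\dots+i_l=i$. The
Gagliardo--Nirenberg inequality \cite{N}
\[
\|D^hv\|_{ip/h}\le C\|v\|_\infty^{1-h/i}\|D^iv\|_p^{h/i},\qquad 1\le h\le i,
\]
and H\"older's inequality yield $\|F(v)\|_{W^{i,p}}\le C\|v\|_{W^{i,p}}$. If $s$
is an integer, the same inequality gives $D^hv^\nu\to D^hv$ in $L^{ip/h}$ for
$1\le h\le i\le s$, and the lemma follows by dominated convergence.

If $s$ is not an integer, we follow Peetre \cite{P}. For $t\le1$, \eqref{mollE}
gives
\[
E(t,F(v))\le\|F(v)-F(v_t)\|_p+t^k\|F(v_t)\|_{W^{k,p}}\le CE(t,v).
\]
The resulting bound also holds for $t>1$, where $E(t,\cdot)=\|\cdot\|_p$. Applying
it to $v$ and to $v^\nu$, and using $E(t,\cdot)\le\|\cdot\|_p$, we obtain
\[
E\big(t,F(v^\nu)-F(v)\big)\le C\min\{\|v^\nu-v\|_p,\,E(t,v)\}+CE(t,v^\nu-v).
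\]
We conclude by \eqref{Kfun} and dominated convergence.
\end{proof}

\section{Collapsing onto a skeleton}\label{s5}

In this section $0\le j\le n-1$ and $sp<j+1$. Let $Q=[0,1)^n$; ``periodic''
means $\Z^n$-periodic. The $j$-skeleton of the unit grid and its dual skeleton
are
\begin{align*}
S&=\{x\,;\ \text{at least $n-j$ coordinates of $x$ lie in $\Z$}\},\\
\Sigma&=\{x\,;\ \text{at least $j+1$ coordinates of $x$ lie in $\Z+\tfrac12$}\}.
\end{align*}
The set $\Sigma$ is a locally finite union of $(n-j-1)$-planes. Let
$d(x)\le\frac12$ be the distance from $x$ to $\Sigma$ in the sup norm. It is the
$(j+1)$-th smallest of the numbers $\dist(x_h,\Z+\frac12)$, $1\le h\le n$.

We need a smooth version of $d$. For $I\subset\{1,\dots,n\}$ with $\#I=j+1$, set
$q_I(x)=\sum_{h\in I}\cos^2\pi x_h$. Then $\min_Iq_I\simeq d^2$ and
$|D^iq_I|\le C_iq_I^{1-i/2}$. Hence, for a small constant $c>0$, the periodic
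function $r=c\,(\sum_I1/q_I)^{-1/2}$ is smooth outside $\Sigma$ and satisfies
\begin{equation}\label{r}
d/C\le r\le d,\qquad |D^ir|\le C_id^{1-i}.
\end{equation}

\begin{lemm}\label{Phi}
There is a smooth map $\Phi:\R^n\setminus\Sigma\to S$ such that:
\begin{enumerate}[a)]
\item $\Phi(x)$ lies in every closed cube of the unit grid that contains $x$;
\item $\Phi-\id$ is periodic, and $|D^i(\Phi-\id)|\le C_id^{-i}$ for all
$i\ge0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $R:\R^n\to\Z^n$ round each coordinate to the nearest integer. Let
$\varphi\ge0$ be a smooth even function of integral $1$, supported in
$(-1,1)^n$. Define
\[
\Phi(x)=\int R\big(x-r(x)z\big)\,\varphi(z)\,dz .
\]
At least $n-j$ indices $h$ satisfy $\dist(x_h,\Z+\frac12)\ge d(x)\ge r(x)$. For
these, $R_h(x-r(x)z)$ is an integer independent of $z$. Thus $\Phi(x)\in S$. If
$x_h\in[l,l+1]$ with $l\in\Z$, then $R_h(x-r(x)z)\in\{l,l+1\}$, because
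$r\le\frac12$. This gives a).

Finally, $\Phi(x)-x=B(x,r(x))$, where $B(\cdot,t)=(R-\id)*\varphi_t$. As $R-\id$
is bounded and periodic, $B$ is smooth for $t>0$ and periodic in $x$, and its
derivatives of order $i$ in $(x,t)$ are $O(t^{-i})$. Now b) follows from
\eqref{r} and the chain rule.
\end{proof}

For $\ve>0$ and $a\in Q$, consider the image of the unit grid under
$y\mapsto\ve(a+y)$. Its $j$-skeleton and its collapsing map are
\[
S_{\ve,a}=\ve(a+S),\qquad\Phi_{\ve,a}(x)=\ve\big(a+\Phi(x/\ve-a)\big).
\]

Choose $\zeta\in C_c^\infty((\frac12,2);[0,1])$ with
$\sum_{l\in\Z}\zeta(2^lt)=1$ for $t>0$, and set $\zeta_l=\zeta(2^lr)$ for
$l\ge0$. These functions are smooth on $\R^n$ and periodic, and their sum is $1$
outside $\Sigma$. On $Z_l=\supp\zeta_l$ we have $d\simeq2^{-l}$, and so
\begin{equation}\label{zeta}
|D^i\zeta_l|\le C_i2^{li},\qquad|Z_l\cap Q|\le C2^{-l(j+1)} .
\end{equation}

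The next lemma contains the only estimate for $\Phi$ that we need.

\begin{lemm}\label{average}
\begin{enumerate}[a)]
\item For $0<\ve\le1$ and $f\in\wsp(\R^n)$,
\[
\Big(\int_Q\|f\circ\Phi_{\ve,a}\|^p_{\wsp(\R^n)}\,da\Big)^{1/p}
\le C\big(\ve^{-s}\|f\|_p+|f|_{s,p}\big),\qquad C=C(n,s,p).
\]
\item If $w$ is smooth outside $\Sigma$ and $|D^iw|\le C_id^{-i}$ for all
$i\ge0$, then $\sum_l\zeta_lw$ converges to $w$ in $\wsp_{loc}(\R^n)$.
\end{enumerate}
\end{lemm}

\begin{proof}
a) We have
$\ve^{-s}\|f\|_p+|f|_{s,p}=\ve^{n/p-s}\|f(\ve\,\cdot)\|_{\wsp}$, and this
quantity dominates $\|f\|_{\wsp}$. So we may assume that $\ve=1$. Then
$f\circ\Phi_{1,a}$ is a translate of $f(a+\Phi)$, which is the sum of the
functions
\[
T_lf(a,x)=\zeta_l(x)\,f(a+\Phi(x)),\qquad l\ge0 .
\]
For Borel $g\ge0$ we have the identity
\begin{equation}\label{unfold}
\int_Q\int_{Z_l}g(a+\Phi(x))\,dx\,da=|Z_l\cap Q|\int_{\R^n}g .
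\end{equation}
Indeed, write $x=y+\kappa$ with $y\in Z_l\cap Q$ and $\kappa\in\Z^n$. Then
$a+\Phi(x)=(a+\kappa)+\Phi(y)$, and $a+\kappa$ runs once over $\R^n$. [In
particular, changing $f$ on a null set does not affect $f(a+\Phi)$ for a.e.\
$a$.]

For smooth $f$ and an integer $i\ge0$, the chain rule gives
\[
|D_x^iT_lf(a,x)|\le C2^{li}\,\mathbf 1_{Z_l}(x)\sum_{h\le i}|D^hf|(a+\Phi(x)).
\]
By \eqref{zeta}, \eqref{unfold} and density, it follows that
\[
\|T_lf\|_{L^p(Q;W^{i,p})}\le C2^{l(i-(j+1)/p)}\|f\|_{W^{i,p}} .
\]
By Lemma \ref{interp}, this also holds for $i=s$. Since $s<(j+1)/p$, the bounds
are summable in $l$.

b) For $\chi\in C_c^\infty(\R^n)$, \eqref{zeta} gives
$\|\chi\zeta_lw\|_{W^{i,p}}\le C2^{l(i-(j+1)/p)}$. Interpolate and sum as before.
\end{proof}

Applying b) to $w=\Phi-\id$, we see that the maps
\begin{equation}\label{PhiL}
\Phi^L=\id+\sum_{l\le L}\zeta_l\,(\Phi-\id)\in C^\infty(\R^n;\R^n)
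\end{equation}
converge to $\Phi$ in $\wsp_{loc}$ as $L\to\infty$. By convexity, each $\Phi^L$
sends every closed cube of the grid into itself.

\section{Proof of Theorem \ref{approx}}\label{s6}

We may assume that $u\in\wsp\cap L^\infty(\R^n;\R^m)$ has compact support and is
$N$-valued on an open set $\omega\supset\overline\Om$. Indeed, let $\psi_t$ be
the flow of a smooth compactly supported vector field that points strictly inward
along $\partial\Om$. For $t>0$, the map $u\circ\psi_t$ is $N$-valued on the
neighborhood $\psi_t^{-1}(\Om)$ of $\overline\Om$, and $u\circ\psi_t\to u$ in
$\wsp(\Om)$ as $t\to0$. It remains to multiply by a cutoff function.

Since $u$ is bounded, there is a constant $M$ such that
\begin{equation}\label{lip}
\|u_t\|_\infty\le M,\qquad\|Du_t\|_\infty\le M/t\qquad\text{for all }t>0 .
\end{equation}
We use the grids of Section \ref{s5}, with $\ve\le1$ so small that
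$K\subset\omega$ for every $a\in Q$. [If $j=n$, we set $S_{\ve,a}=\R^n$.]

\medskip
\noindent{\bf Step 1.} For fixed $\ve$, the inequality
\begin{equation}\label{good}
\dist(u_\delta,N)\le\eta\quad\text{on }K^j
\end{equation}
holds for all $a\in Q$ outside a set whose measure tends to $0$ as $\delta\to0$.

Let $\delta\le\ve$, and suppose that \eqref{good} fails at some $x\in K^j$. By
\eqref{lip}, $\dist(u_\delta,N)>\eta/2$ on the ball of center $x$ and radius
$\eta\delta/(2M)$. Integrating over a $j$-face of $K$ that contains $x$, we find
\[
J(a):=\int_{S_{\ve,a}\cap\,\omega}\dist(u_\delta,N)^p\,d\mathcal H^j\ge c\,\delta^j,
\]
with $c>0$ independent of $a$ and $\delta$. On the other hand, by Fubini's
theorem and Lemma \ref{moll},
\[
\int_QJ(a)\,da=\binom nj\ve^{j-n}\int_\omega\dist(u_\delta,N)^p
\le\binom nj\ve^{j-n}\|u_\delta-u\|_p^p=o(\delta^{sp}).
\]
So the exceptional set has measure $o(\delta^{sp-j})$. This proves the claim,
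because $j\le sp$.

If $j=n$, the theorem follows with $v=\Pi(u_\delta)$ and $\delta$ small, by Lemma
\ref{comp}. From now on $j<n$, and thus $sp<j+1$.

\medskip
\noindent{\bf Step 2.} Construction of $v$; proof of a) and b).

Let $\lambda=M\sqrt n/\eta$ and $b=u_{\lambda\ve}$. By \eqref{lip},
\begin{equation}\label{osc}
|b(x)-b(y)|\le\eta\quad\text{whenever $x$ and $y$ lie in one cube of side }\ve .
\end{equation}
As $\lambda$ does not depend on $\ve$, Lemma \ref{moll} shows that
\[
\beta(\ve):=\sup_{0<\delta\le\ve}\big(\ve^{-s}\|u_\delta-b\|_p+|u_\delta-b|_{s,p}\big)\to0
\quad\text{as }\ve\to0 .
\]
Given $\ve$, choose $\delta\le\ve$ so that the exceptional set of Step 1 has
measure less than $\frac12$. By Lemma \ref{average} a) and Chebyshev's
inequality,
\begin{equation}\label{small}
\|(u_\delta-b)\circ\Phi_{\ve,a}\|_{\wsp}\le C\beta(\ve)
\end{equation}
for all $a$ outside a set of measure at most $\frac12$. Pick $a$ satisfying both
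\eqref{good} and \eqref{small}, and set
\[
V=b+(u_\delta-b)\circ\Phi_{\ve,a},\qquad v=\Pi(V).
\]

Outside $\ve(a+\Sigma)$, the map $V$ is smooth. If $x\in\overline\Om$ is outside
this set, then $y=\Phi_{\ve,a}(x)$ lies in $K^j$ and in the same cube as $x$. By
\eqref{good} and \eqref{osc},
\[
\dist(V(x),N)\le\dist(u_\delta(y),N)+|b(x)-b(y)|\le2\eta .
\]
Hence $v$ is $N$-valued in $\Om$. Moreover $|V|\le3M$, and $V\to u$ in
$\wsp(\R^n)$ as $\ve\to0$, by \eqref{small}. Lemma \ref{comp} gives
$v\to\Pi(u)=u$ in $\wsp(\Om)$. So a) and b) hold for small $\ve$. We now fix such
an $\ve$, together with $\delta$ and $a$.

\medskip
\noindent{\bf Step 3.} Proof of c).

Let $G:K\to N$ be a continuous extension of the restriction of $\Pi(u_\delta)$ to
$K^j$. By \eqref{good}, $|u_\delta-G|\le\eta$ on $K^j$. Take a smooth map
$\widetilde G:\R^n\to\R^m$ with $|\widetilde G-G|\le\eta$ on $K$. Take also a
smooth $\chi:\R^n\to[0,1]$, equal to $1$ on $K^j$ and to $0$ on the compact set
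$\{x\in K\,;\ |u_\delta-G|\ge2\eta\}$. Then $W=\chi u_\delta+(1-\chi)\widetilde G$
is smooth, and
\[
W=u_\delta\ \text{ on }K^j,\qquad\dist(W,N)\le|W-G|\le2\eta\ \text{ on }K .
\]
Rescale the maps \eqref{PhiL} in the same way as $\Phi$, and define the smooth
maps
\[
V^L=b+(W-b)\circ\Phi^L_{\ve,a}.
\]
For $x\in\overline\Om$, the point $\Phi^L_{\ve,a}(x)$ lies in the same cube of $K$
as $x$. By \eqref{osc}, $\dist(V^L(x),N)\le3\eta$. Thus
$\Pi(V^L)\in C^\infty(\overline\Om\,;N)$.

By Lemma \ref{comp}, as $L\to\infty$,
\[
V^L\to b+(W-b)\circ\Phi_{\ve,a}\quad\text{in }\wsp_{loc}(\R^n),
\]
and the $V^L$ are locally uniformly bounded. The limit equals $V$ a.e.\ in $\Om$,
since $W=u_\delta$ on $K^j$. One more use of Lemma \ref{comp} gives
$\Pi(V^L)\to v$ in $\wsp(\Om)$.\qed

\section{Piecewise homogeneous maps when $s<1$}\label{s7}

The same estimates give Theorems 5 and 6 of \cite{BM}. We keep the notation of
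Section \ref{s5}. In the cube of the unit grid with center $c$, the iterated
radial projection onto the $j$-skeleton has coordinates
\[
H_h(x)=c_h+\frac{x_h-c_h}{2\max\{|x_h-c_h|,\,d(x)\}},\qquad1\le h\le n .
\]
With $H_{\ve,a}$ the rescaled map, the piecewise $j$-homogeneous maps of
\cite{BM} are those of the form $g\circ H_{\ve,a}$.

\begin{theo}\label{homog}
Let $0<s<1$ and $[sp]\le j\le n-1$. Let $\omega\supset\overline\Om$ be open, let
$F\subset\R^m$ be any set, and let $f\in\wsp(\omega\,;F)$. Then $f$ is a limit in
$\wsp(\Om)$ of piecewise $j$-homogeneous maps in $\wsp(K;F)$, on grids with
$K\subset\omega$. If $F=N$ and $j=[sp]$, these maps can be taken Lipschitz on
$K^j$.
\end{theo}

\begin{proof}
After shrinking $\omega$ and using a cutoff, we may assume that $f\in\wsp(\R^n)$
is Borel, has compact support, and is $F$-valued everywhere in $\omega$. The map
$H$ is locally Lipschitz outside $\Sigma$, $H-\id$ is bounded and periodic, and
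$|DH|\le C/d$. Since $k=1$, the proof of Lemma \ref{average} a) uses nothing more,
so that estimate holds for $H$.

Next, for $g\in C_c^\infty(\R^n)$, set
$w_l(a,x)=\zeta_l(x)\,[g(a+H(x))-g(a+x)]$. The change of variables used for
\eqref{unfold} gives
\[
\|w_l\|^p_{L^p(Q;L^p)}\le\int_{Z_l\cap Q}\|g(\cdot+H(y))-g(\cdot+y)\|_p^p\,dy
\le C2^{-l(j+1)}\|Dg\|_p^p .
\]
In the same way, $\|w_l\|_{L^p(Q;W^{1,p})}\le C2^{l(1-(j+1)/p)}\|Dg\|_p$.
Interpolating, summing in $l$ and scaling, we obtain
\begin{equation}\label{low}
\|g\circ H_{\ve,a}-g\|_{L^p(Q;\wsp)}\le C\ve^{1-s}\|Dg\|_p .
\end{equation}
Now write
\[
f\circ H_{\ve,a}-f=(f-f_\ve)\circ H_{\ve,a}+(f_\ve\circ H_{\ve,a}-f_\ve)+(f_\ve-f).
\]
By Lemma \ref{average} a), \eqref{low} and Lemma \ref{moll}, each term tends to
$0$ in $L^p(Q;\wsp)$ as $\ve\to0$. A suitable choice of $a$ proves the first
assertion.

Let $F=N$ and $j=[sp]$. By Lemmas \ref{average} a) and \ref{moll},
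$(f_\delta-f)\circ H_{\ve,a}$ also tends to $0$ in $L^p(Q;\wsp)$, uniformly in
$\delta\le\ve$. As in Section \ref{s6}, we may then choose $\delta$ and $a$ so
that $\dist(f_\delta,N)\le\eta$ on $K^j$ and $f_\delta\circ H_{\ve,a}\to f$ in
$\wsp$. By Lemma \ref{comp}, the maps $\Pi(f_\delta)\circ H_{\ve,a}$ converge to
$f$ in $\wsp(\Om)$. They are $N$-valued on $K$ and coincide on $K^j$ with the
Lipschitz map $\Pi(f_\delta)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators},
Academic Press, 1988.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem{Be} F.~Bethuel, The approximation problem for Sobolev maps between two
manifolds, \emph{Acta Math.} 167 (1991), 153--206.

\bibitem{BZ} F.~Bethuel and X.~Zheng, Density of smooth functions between two
manifolds in Sobolev spaces, \emph{J. Funct. Anal.} 80 (1988), 60--75.

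\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, Lifting in Sobolev spaces,
\emph{J. Anal. Math.} 80 (2000), 37--86.

\bibitem{BPVS1} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, Density of smooth
maps for fractional Sobolev spaces $W^{s,p}$ into $\ell$ simply connected
manifolds when $s\ge1$, \emph{Confluentes Math.} 5 (2013), no.~2, 3--22.

\bibitem{BPVS2} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, Strong
approximation of fractional Sobolev maps, \emph{J. Fixed Point Theory Appl.} 15
(2014), 133--153.

\bibitem{BPVS3} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, Strong density
for higher order Sobolev spaces into compact manifolds, \emph{J. Eur. Math. Soc.}
17 (2015), 763--817.

\bibitem{BMtop} H.~Brezis and P.~Mironescu, On some questions of topology for
$S^1$-valued fractional Sobolev spaces, \emph{Rev. R. Acad. Cien. Serie A Mat.}
95 (2001), 121--143.

\bibitem{BMcomp} H.~Brezis and P.~Mironescu, Gagliardo--Nirenberg, composition and
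products in fractional Sobolev spaces, \emph{J. Evol. Equ.} 1 (2001), 387--404.

\bibitem{BM} H.~Brezis and P.~Mironescu, Density in $W^{s,p}(\Omega;N)$,
\emph{J. Funct. Anal.} 269 (2015), 2045--2109; arXiv:1501.01801.

\bibitem{BMbook} H.~Brezis and P.~Mironescu, \emph{Sobolev Maps to the Circle},
Birkh\"auser, 2021.

\bibitem{BN} H.~Brezis and L.~Nirenberg, Degree theory and BMO. I. Compact
manifolds without boundaries, \emph{Selecta Math.} 1 (1995), 197--263.

\bibitem{D} A.~Detaille, A complete answer to the strong density problem in
Sobolev spaces with values in compact manifolds, \emph{J. Eur. Math. Soc.}
(2026), doi:10.4171/JEMS/1779; arXiv:2305.12589.

\bibitem{E} M.~Escobedo, Some remarks on the density of regular mappings in
Sobolev classes of $S^M$-valued functions, \emph{Rev. Mat. Univ. Complut. Madrid}
1 (1988), 127--144.

\bibitem{FF} H.~Federer and W.~H.~Fleming, Normal and integral currents,
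\emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem{Haj} P.~Haj{\l}asz, Approximation of Sobolev mappings, \emph{Nonlinear
Anal.} 22 (1994), 1579--1591.

\bibitem{HL} F.~Hang and F.~Lin, Topology of Sobolev mappings. II, \emph{Acta
Math.} 191 (2003), 55--107.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
2002.

\bibitem{Mu} D.~Mucci, Strong density results for manifold valued fractional
Sobolev maps, \emph{Ann. Fac. Sci. Toulouse Math.} 33 (2024), 581--610.

\bibitem{N} L.~Nirenberg, On elliptic partial differential equations,
\emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{P} J.~Peetre, Interpolation of Lipschitz operators and metric spaces,
\emph{Mathematica (Cluj)} 12 (1970), 325--334.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, Boundary regularity and the Dirichlet
problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

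\bibitem{W} B.~White, Infima of energy functionals in homotopy classes of
mappings, \emph{J. Differential Geom.} 23 (1986), 127--142.

\end{thebibliography}
\end{document}
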